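\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}

\begin{document}

\title{On Network Diagonalization over Finite Fields:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hong and Caire that the $2\times2\times2$ interference channel over $\FF_{p^m}$ supports the sum-rate $(2m-1)\log p$ whenever the cross-ratios of its two hops have degree $m$ over $\FF_p$. After rescaling, the two hops are values of one $2\times2$ polynomial matrix whose square is scalar. Messages are polynomials, and each relay only changes the point at which a polynomial is evaluated. The proof needs no matrix representation of the field, no alignment equations and no inversion of a hop. As a by-product, we obtain the same rate for the MIMO channel over $\FF_p$ without symbol extension and under a weaker feasibility condition.
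\end{abstract}

\section{Introduction}

The $2\times2\times2$ interference channel (IC), in which two sources reach their destinations through two non-cooperating relays, is a basic model for multiple flows over multiple hops. In the Gaussian case, Gou \emph{et al.} \cite{Gou} attained the cut-set bound of two degrees of freedom by \emph{aligned interference neutralization}, which carries $2m-1$ streams over $m$ dimensions using a chain of beamforming vectors in each hop. Shomorony and Avestimehr \cite{SA} treated $K$ flows by \emph{aligned network diagonalization} (AND), where the relays make the first hop look like the inverse of the second. Issa, Fong and Avestimehr \cite{Issa} determined the degrees of freedom of linear relaying on constant channels, obtaining their MIMO relay matrices as invertible solutions of Sylvester equations.

Over a finite field, genericity has to be replaced by explicit conditions on the coefficients. Krishnamurthy and Jafar \cite{KJ} and, independently, Hong and Caire \cite{HC,HCconf} found such conditions by regarding a scalar channel over $\FF_{p^m}$ as a MIMO channel over $\FF_p$. For the $2\times2\times2$ IC, the main theorem of \cite{HC} gives the sum-rate $(2m-1)\log p$ when the cross-ratios $\gamma$ and $\gamma'$ of the two hops both have degree $m$. Its proof passes to companion matrices and then implements AND with the precoders of \cite{Gou}. The conference version \cite{HCconf} uses the same argument, and we know of no other proof in the literature.

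\subsection{Contributions}

We prove this theorem, for every prime $p$ and every $m\geq1$, from the identity
\begin{equation}\label{eq:key}
\Mm(x)^2=(1-x)\Id,\qquad\text{where}\quad
\Mm(x)=\begin{bmatrix}1&x\\-1&-1\end{bmatrix}.
\end{equation}
Up to scalings at the nodes, the first hop is $\Mm(\gamma)$ and the second is $\Mm(\gamma')$. The sources evaluate their message polynomials at $\gamma$, and the relays replace $\gamma$ by $\gamma'$. The destinations then see the matrix $\Mm(\gamma')^2$, which is diagonal.

The ingredients have precedents. Reducing a hop to its cross-ratio is done in \cite{KJ} and recalled in a remark of \cite{HC}, though it is not used in the proof there. Substituting second-hop monomials for first-hop monomials is the idea of AND \cite{SA}. The sign pattern in (\ref{eq:key}) is the one with which Jeon, Wang and Gastpar \cite{JWG} neutralize interference when the two hops are in matching fading states. Polynomials have been used to describe alignment on cyclic-shift channels \cite{Maier}. Our contribution is to combine these ideas so that the alignment construction and its verification are no longer needed. The resulting code is that of \cite{HC} up to a scalar; it is the proof that is new (see Section~\ref{sec:comp}).

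Section~\ref{sec:poly} records the one fact about fields that the proof uses, and Section~\ref{sec:model} fixes the channel models. Section~\ref{sec:scalar} contains the theorem and its proof. Section~\ref{sec:mimo} carries the argument over to MIMO channels, and Section~\ref{sec:con} concludes.

\section{Polynomial Representation of Field-Extension}\label{sec:poly}

Throughout, $p$ is a prime and $m\geq 1$. We write $\Pc_k$ for the set of polynomials in $\FF_p[x]$ of degree less than $k$, with $\Pc_0=\{0\}$. Thus $|\Pc_k|=p^k$.

\begin{definition}
The \emph{degree} of $\beta\in\FF_{p^m}$ is the degree of its minimal polynomial over $\FF_p$, that is, the least degree of a non-zero $f\in\FF_p[x]$ with $f(\beta)=0$. \hfill$\lozenge$
\end{definition}

\begin{lemma}\label{lem:eval}
If $\beta$ has degree $m$, then every $f\in\Pc_m$ is determined by the value $f(\beta)$.
\end{lemma}
\begin{IEEEproof}
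If $f,g\in\Pc_m$ agree at $\beta$, then $f-g$ vanishes at $\beta$ and has degree less than $m$. Hence $f=g$.
\end{IEEEproof}

\section{System Models}\label{sec:model}

The sources send $X_1,X_2$. The relays receive $Y_1,Y_2$ and send $X_3,X_4$. Destinations 1 and 2 receive $Y_3$ and $Y_4$, respectively, where
\begin{equation}\label{eq:model}
\begin{bmatrix}Y_1\\Y_2\end{bmatrix}
=\begin{bmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{bmatrix}
\begin{bmatrix}X_1\\X_2\end{bmatrix},
\qquad
\begin{bmatrix}Y_3\\Y_4\end{bmatrix}
=\begin{bmatrix}Q_{33}&Q_{34}\\Q_{43}&Q_{44}\end{bmatrix}
\begin{bmatrix}X_3\\X_4\end{bmatrix}.
\end{equation}
Destination $k$ wants the message of source $k$. The coefficients are constant, and every node knows them. We consider two of the models of \cite{HC}.
\begin{enumerate}
\item \textbf{Scalar extension-field model:} the signals lie in $\FF_{p^m}$, and the $Q_{\ell k}$ lie in $\FF_{p^m}^{\star}=\FF_{p^m}\setminus\{0\}$.
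\item \textbf{MIMO ground-field model:} the signals lie in $\FF_p^m$, and the $Q_{\ell k}$ are invertible $m\times m$ matrices over $\FF_p$.
\end{enumerate}
Rates are in bits per channel use. Our codes use each hop once per message pair and make no errors. With a one-slot relay delay, $n$ message pairs take $n+1$ slots, so the delay does not affect the achievable rate.

\section{Two-Unicast Two-Hop Scalar IC over $\FF_{p^m}$}\label{sec:scalar}

The statement to be proved is \cite[Th.~1]{HC}.

\begin{theorem}[Hong and Caire]\label{thm:main}
In the scalar extension-field model, suppose that
\begin{equation}\label{eq:gamma}
\gamma=Q_{11}^{-1}Q_{12}Q_{22}^{-1}Q_{21}
\qquad\text{and}\qquad
\gamma'=Q_{33}^{-1}Q_{34}Q_{44}^{-1}Q_{43}
\end{equation}
both have degree $m$. Then the sum-rate $(2m-1)\log p$ is achievable.
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{sec:proof}.
\end{IEEEproof}

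The consequence for random coefficients, \cite[Th.~2]{HC}, can be deduced without counting irreducible polynomials.

\begin{theorem}\label{thm:prob}
Let the $Q_{\ell k}$ be independent and uniform on $\FF_{p^m}^{\star}$. Then the hypothesis of Theorem~\ref{thm:main} fails with probability less than $4p^{-m/2}$. In particular, $2-1/m$ times the single-link capacity $m\log p$ is achievable with probability tending to $1$ as $m\to\infty$ or $p\to\infty$.
\end{theorem}
\begin{IEEEproof}
An element of degree $d<m$ generates the subfield $\FF_{p^d}$, and $d\leq m/2$ since $d$ divides $m$. There are at most $\sum_{d=1}^{\lfloor m/2\rfloor}p^d\leq2(p^{m/2}-1)$ such elements. Each of $\gamma,\gamma'$ is uniform on $p^m-1$ values, so the union bound gives a failure probability of at most $4/(p^{m/2}+1)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}: Achievable scheme}\label{sec:proof}

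If $m=1$, source 1 sends one symbol through relay 1 while source 2 and relay 2 send zero, which gives the rate $\log p$. Assume now that $m\geq2$, so that $\gamma'\neq1$.

Let the nodes of the first hop work with the rescaled inputs $s_k$ and outputs $r_k$ defined by
\begin{equation}\label{eq:scale}
X_1=s_1,\qquad X_2=Q_{22}^{-1}Q_{21}s_2,\qquad
r_1=Q_{11}^{-1}Y_1,\qquad r_2=-Q_{21}^{-1}Y_2 .
\end{equation}
Substituting into (\ref{eq:model}) gives $r_1=s_1+\gamma s_2$ and $r_2=-s_1-s_2$, so the first hop has the matrix $\Mm(\gamma)$. The same rescaling, with indices $3,4$ in place of $1,2$, gives the second hop the matrix $\Mm(\gamma')$. All signals below are the rescaled ones.

\subsubsection{Encoding at the sources}
The messages are polynomials $w_1\in\Pc_m$ and $w_2\in\Pc_{m-1}$, which together carry $(2m-1)\log p$ bits. Put $\wv=[w_1,w_2]^{\mathsf T}$. Source $k$ sends $w_k(\gamma)$.

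\subsubsection{Relaying operations}
Relay $k$ receives $u_k(\gamma)$, where
\begin{equation}\label{eq:u}
\uv=\begin{bmatrix}u_1\\u_2\end{bmatrix}
=\Mm(x)\wv
=\begin{bmatrix}w_1+xw_2\\-w_1-w_2\end{bmatrix}.
\end{equation}
Both entries lie in $\Pc_m$, because $w_2\in\Pc_{m-1}$. By Lemma~\ref{lem:eval}, relay $k$ therefore knows $u_k$. It sends $u_k(\gamma')$.

\subsubsection{Decoding at the destinations}
By (\ref{eq:u}) and (\ref{eq:key}), the destinations receive
\[
\Mm(\gamma')\uv(\gamma')=\Mm(\gamma')^2\,\wv(\gamma')=(1-\gamma')\,\wv(\gamma').
\]
Destination $k$ divides by $1-\gamma'\neq0$ and recovers $w_k$ from $w_k(\gamma')$ by Lemma~\ref{lem:eval}. \hfill\IEEEQED

\begin{example}
Let $\FF_8=\FF_2(\alpha)$ with $\alpha^3=\alpha+1$, and take $\gamma=\alpha$ and $\gamma'=\alpha^3$. For $w_1=x^2$ and $w_2=1+x$, the relays receive $\alpha$ and $1+\alpha+\alpha^2$. They send $\gamma'=\alpha^3$ and $1+\gamma'+\gamma'^2=\alpha^5$, and the destinations receive $1$ and $\alpha^2$. Division by $1-\gamma'=\alpha$ gives $\alpha^6=\gamma'^2$ and $\alpha=1+\gamma'$, from which the messages are read off. \hfill$\lozenge$
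\end{example}

\subsection{Comparison with the companion matrix approach}\label{sec:comp}

The proof in \cite[Secs.~II and IV-B]{HC} has four components.
\begin{enumerate}
\item \emph{The MIMO transform}, built from a primitive element, its companion matrix and two representations of the field. It is not needed here, since the channel is never taken out of $\FF_{p^m}$.
\item \emph{Two systems of alignment equations}, solved recursively for four precoding matrices. No such equations are posed here. Their role is played by the observation that $w_1+xw_2$ has degree less than $m$.
\item \emph{A rank lemma for the precoders.} Once the translations between representations are removed, only Lemma~\ref{lem:eval} remains.
\item \emph{The inverse of the $2m\times2m$ second-hop matrix.} One needs to know that this inverse again has cross-ratio $\gamma'$, and to check that the relays imitate it. The identity (\ref{eq:key}) replaces all of this.
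\end{enumerate}
Undoing (\ref{eq:scale}) shows that our source signals are those of \cite{HC}, and that the relay signals of \cite{HC} are ours multiplied by the common factor $Q_{44}/(Q_{33}Q_{44}-Q_{34}Q_{43})$. Thus the shorter proof keeps every feature of the original code: it is explicit, $\FF_p$-linear, error-free and of block length one.

\section{Two-Unicast Two-Hop MIMO IC over $\FF_p$}\label{sec:mimo}

This section is not needed for Theorem~\ref{thm:main}. In the MIMO model the two products in (\ref{eq:gamma}) are matrices, which we call $\Qm$ and $\Qm'$. In \cite[Sec.~V]{HC} they are assumed to have $m$ distinct eigenvalues each, and they are diagonalized over a splitting field $\FF_{p^r}$, which requires coding over $r$ time slots. Our argument needs only the analogue of Lemma~\ref{lem:eval}.

\begin{definition}
An $m\times m$ matrix $\mathbf{A}$ over $\FF_p$ is \emph{cyclic} if there is a $\vv\in\FF_p^m$, called a cyclic vector, such that $\vv,\mathbf{A}\vv,\ldots,\mathbf{A}^{m-1}\vv$ are linearly independent. Equivalently, every $f\in\Pc_m$ is determined by $f(\mathbf{A})\vv$. \hfill$\lozenge$
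\end{definition}

The matrix $\Id-\Qm'$ may be singular, so the final division has to be avoided. For this we let relay 2 discard its last coordinate, as is done in \cite{Gou}.

\begin{theorem}\label{thm:mimo}
In the MIMO ground-field model, if $\Qm$ and $\Qm'$ are cyclic, then the sum-rate $(2m-1)\log p$ is achievable without symbol extension.
\end{theorem}
\begin{IEEEproof}
The rescaling (\ref{eq:scale}) does not use commutativity. It gives $r_1=s_1+\Qm s_2$ and $r_2=-s_1-s_2$, and likewise with $\Qm'$ in the second hop. Let $\vv$ and $\vv'$ be cyclic vectors of $\Qm$ and $\Qm'$.

With the same messages as before, source $k$ sends $w_k(\Qm)\vv$. Relay $k$ receives $u_k(\Qm)\vv$ and so learns the polynomial $u_k$ of (\ref{eq:u}). Write $u_2=\bar u_2+cx^{m-1}$ with $\bar u_2\in\Pc_{m-1}$ and $c\in\FF_p$. The relays send $u_1(\Qm')\vv'$ and $\bar u_2(\Qm')\vv'$. Destination $k$ receives $z_k(\Qm')\vv'$, where by (\ref{eq:key})
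\[
z_1=u_1+x\bar u_2=(1-x)w_1-cx^m,\qquad
z_2=-u_1-\bar u_2=(1-x)w_2+cx^{m-1}.
\]
The first expression for each $z_k$ shows that $z_k\in\Pc_m$, so destination $k$ learns $z_k$. Since $1-x$ is invertible modulo every power of $x$, the second expressions determine $w_1$ modulo $x^m$ and $w_2$ modulo $x^{m-1}$. These are the whole messages.
\end{IEEEproof}

\begin{remark}[Feasibility probability]
A matrix is cyclic if and only if its minimal and characteristic polynomials coincide \cite[Ch.~7]{HK}. This holds when it has $m$ distinct eigenvalues in the algebraic closure, so Theorem~\ref{thm:mimo} implies \cite[Th.~3]{HC}. If the $Q_{\ell k}$ are independent uniform invertible matrices, then so are $\Qm$ and $\Qm'$. As $m\to\infty$, the proportion of invertible matrices that are cyclic tends to $(1-p^{-5})/(1+p^{-3})$, while the proportion with distinct eigenvalues tends to $1-p^{-1}$ \cite{Wall,Fulman}. For $p=2$, the limiting feasibility probability thus rises from $1/4$ to $(31/36)^2\approx0.74$. \hfill$\lozenge$
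\end{remark}

\section{Concluding Remarks}\label{sec:con}

The sum-rate $(2m-1)\log p$ of the $2\times2\times2$ IC over $\FF_{p^m}$ follows from two facts: a normalized hop squares to a scalar, and a polynomial of degree less than $m$ is determined by its value at an element of degree $m$. The condition on $\gamma$ lets the relays read their polynomials, and the condition on $\gamma'$ does the same for the destinations. One ground-field symbol is given up so that multiplication by $x$ keeps the degree below $m$. The same reasoning applies to MIMO channels with cyclic cross-ratio matrices. As in \cite{HC}, these are achievability results, and we make no claim that the rate is optimal for fixed $m$.

\end{document}
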